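\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ed}{\mathit{ed}}
\newcommand{\problem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\par\medskip}

\begin{document}

\title{Tight Lower Bounds for Boundary Distances\\ in Planar Graphs and Alignment Grids}
\author{Claude}
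\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dense distance graph of a weighted planar graph lists the distances between $k$ terminals that lie on one face.
It is a standard tool for shortest paths, cuts and flows.
In string comparison the same object stores the edit distances between one string and all factors of another.

For a graph with $N$ vertices and $k\le\sqrt N$, it can be computed in $\Oh(N\log k)$ time.
Eisenstat and Klein (2013) showed that the logarithm is needed if whole shortest path trees are required.
Mozes, Nussbaum and Weimann (2014) asked whether the distances alone can be found in $o(N\log k)$ time.
They identified this step as the one remaining bottleneck on the way to a linear-time algorithm for undirected planar minimum $st$-cut.

We answer the question negatively in the comparison-addition model, with subtraction and randomization allowed:
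$\Omega(N\log k)$ operations are necessary in the whole range $k\le\sqrt N$.
The same proof shows that an exact planar distance oracle with query time $Q$ needs $\Omega(N\log(N/Q))$ preprocessing time.
We also show that the $\Oh(mn\log m)$ bound of Schmidt (1998) for comparing a string with all factors of a text under weighted edit distance is optimal in this model.

The bounds come from counting additions.
Their source is a family of shortest paths in a grid whose incidence matrix has a very large determinant.
\end{abstract}

\section{Introduction}
Many algorithms on planar graphs cut the input into pieces and replace each piece by a table of distances between its boundary vertices.
Fakcharoenphol and Rao~\cite{FR} called this table a \emph{dense distance graph}.
The usual decomposition is an \emph{$r$-division}. It splits a graph with $N$ vertices into $\Oh(N/r)$ pieces,
each with at most $r$ vertices and $\Oh(\sqrt r)$ boundary vertices.

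Such tables appeared earlier in string comparison, under the name of DIST matrices.
There the graph is the alignment grid of two strings.
The divide-and-conquer methods of Aggarwal and Park~\cite{AP} and of Apostolico et al.~\cite{AALM} handle an $m\times m$ grid in $\Oh(m^2\log m)$ time.
Schmidt~\cite{Schmidt} gave a data structure for $m\times n$ grids with $\Oh(mn\log m)$ construction time and $\Oh(\log m)$ query time.
For constant integer costs the logarithm can be removed~\cite{Schmidt,Tiskin}.
For general costs it has remained.

In an arbitrary planar graph one can use the multiple-source shortest paths algorithm of Klein~\cite{Klein}.
After $\Oh(N\log N)$ preprocessing, it returns the distance from any vertex of a chosen face to any other vertex in $\Oh(\log N)$ time.
Mozes et al.~\cite{MNW} computed the distances between $k\le\sqrt N$ vertices of a face in $\Oh(N\log k)$ time; see also Das et al.~\cite{DKPW}.
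Eisenstat and Klein~\cite{EK} proved that $\Omega(N\log N)$ comparisons are needed to find all changes of the shortest path tree as its root moves around a face.
Their argument gives $\Omega(N\log k)$ for $k$ roots.

A dense distance graph holds much less information than these trees.
Mozes et al.~\cite[Section~1]{MNW} therefore posed the problem of whether it can be computed in $o(N\log k)$ time.
Their motivation was the $\Oh(N\log\log N)$-time algorithm of Italiano et al.~\cite{INSW} for minimum $st$-cut in undirected planar graphs.
Its only step not known to take linear time builds the dense distance graphs of an $r$-division with polylogarithmic $r$.

We settle this problem in the comparison-addition model.
This is the standard model for real weights, and the algorithms above for general weights work in it.
All of the following bounds allow subtraction and randomization, and hold even if the graph is fixed and only its weights are unknown.

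\begin{enumerate}
\item Computing the distances between $k\le\sqrt N$ terminals on one face of a directed or undirected planar graph requires $\Omega(N\log k)$ operations.
This matches the upper bound of~\cite{MNW}.
(See Section~\ref{sec:ddg}.)

The bound applies already to deciding whether $k/2$ specified distances all reach given thresholds.
It stays true if comparisons are free.

\item An exact distance oracle for planar graphs with query time $Q$ requires $\Omega(N\log(N/Q))$ preprocessing time.
(See Section~\ref{sec:ddg}.)

Hence linear preprocessing cannot give sublinear queries, and Klein's preprocessing time is optimal even if a query may take $N^{1-\epsilon}$ time.
For comparison, Mozes and Prigan~\cite{MP} achieve polylogarithmic query time for all pairs with $N^{1+o(1)}$ preprocessing.

\item Computing the dense distance graphs of an $r$-division requires $\Omega(N\log r)$ operations, even for integer weights bounded by $r^{\Oh(1)}$.
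Computing the weighted edit distances between a string of length $m$ and the factors of a text of length $n\ge 2m$ requires $\Omega(mn\log m)$ operations.
This holds even for factors of length at most $m$ and metric integer costs bounded by $m^{\Oh(1)}$.
Both bounds are tight.
(See Section~\ref{sec:int}.)
\end{enumerate}

We count additions by the determinant method of Morgenstern~\cite{Morg}, which Chazelle~\cite{Chaz} developed into a spectral method for range searching.
The shortest paths in our instances are the consistent digital segments of Christ et al.~\cite{CPS}, taken for a random order.
The main new ingredient is an estimate of their determinant, proved in Section~\ref{sec:det}.

Two related lines of work do not give this estimate.
Khanipov~\cite{Khan} proved an $\Omega(m^2\log m)$ bound for summing an $m\times m$ image along certain discrete lines, but in a model without subtraction.
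Bodwin et al.~\cite{BDGHUW} bounded the discrepancy of shortest paths in planar graphs by spectral means.
Their bounds hold up to polylogarithmic factors, whereas here a single logarithm is at stake.

\section{Preliminaries}
In the \emph{comparison-addition model} (see, e.g.,~\cite{PR}) the input is a vector $\xi\in\R^d$ held in registers.
An \emph{operation} adds two registers, subtracts them, or compares them with outcome $<$, $=$ or $>$.
We refer to both additions and subtractions as \emph{additions}.
Integer constants can be loaded for free, and all computation that does not touch the registers is free as well.
Numerical outputs must be held in registers.

For a fixed graph, a deterministic algorithm is thus a finite ternary tree.
A randomized algorithm is a distribution over such trees whose whole output is correct with probability at least $2/3$ on every input.
We measure worst-case cost. By truncation, our bounds also hold for the expected cost of algorithms that never err.
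Along a fixed path of the tree, every register holds a value $\langle c,\xi\rangle+b$ with $c\in\Z^d$ and $b\in\Z$.
We call $c$ its \emph{linear part}.

For a string $Y=Y[0]\cdots Y[n-1]$, we write $Y[i,j)$ for the factor $Y[i]\cdots Y[j-1]$.
The \emph{edit distance} $\ed(X,Y)$ is the minimum cost of an alignment of $X$ and $Y$.
The costs of insertions, deletions and substitutions depend on the letters involved and are given in a table.
We study two problems.

\problem{Dense Distance Graph}
{A plane graph with at most $N$ vertices and positive edge weights, and at most $k$ terminals on its outer face}
{The distances between all pairs of terminals}

\problem{All-Factors Edit Distance}
{Strings $X$ and $Y$ of lengths $m$ and $n\ge 2m$, and a table of edit costs}
{The values $\ed(X,Y[i,j))$ for all $0\le i\le j\le n$ with $j-i\le m$}

The second problem is solved in $\Oh(mn\log m)$ time by applying~\cite{Schmidt} or~\cite{Klein} to $\Oh(n/m)$ overlapping factors of length $2m$.

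\subsection{Algebraic Toolbox}
The \emph{Gram determinant} of a list of vectors is the determinant of the matrix of their inner products.
It equals the product of the squared distances of each vector from the span of the earlier ones.
We write $\Pi_W$ for the orthogonal projection onto a subspace $W$, and $\|B\|$ for the spectral norm of a matrix $B$.
The bracket $[\varphi]$ equals $1$ if the condition $\varphi$ holds and $0$ otherwise.

We use Morgenstern's argument in the following form.

\begin{lemma}[cf.~\cite{Morg,Chaz}]\label{lem:morg}
Let $c_1,\ldots,c_P$ be the linear parts of the results of all additions on one computation path.
Then $\det(I+\sum_i c_ic_i^T)\le5^P$.
In particular, every sublist of $c_1,\ldots,c_P$ has Gram determinant at most $5^P$.
\end{lemma}
\begin{proof}
Let the rows of $B$ be the $d$ unit vectors and $c_1,\ldots,c_i$, and let $H_i=B^TB$.
We have $c_{i+1}=B^Ty$ for some $y$ with $\|y\|\le2$.
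Since $BH_i^{-1}B^T$ is an orthogonal projection,
\[\det H_{i+1}=(1+y^TBH_i^{-1}B^Ty)\det H_i\le5\det H_i.\]
If a sublist forms the rows of $F$, then $\det(FF^T)\le\det(I+FF^T)=\det(I+F^TF)\le\det H_P$.
\end{proof}

The next fact is immediate from Cauchy's interlacing theorem.

\begin{fact}\label{fct:inter}
Let $H$ be a Hermitian form with eigenvalues in $[1,\Lambda]$, and let $H'$ be its restriction to a subspace of codimension $h$.
Then $\det H'\le\det H\le\Lambda^h\det H'$.
\end{fact}

\subsection{Digital Lines in a Grid}\label{subsec:lines}
Fix integers $m,q\ge2$ and let $n=q+m-1$.
The planar graph $G$ has vertices $(t,y)$ for $0\le t\le m$ and $0\le y\le n$.
We call $t$ the \emph{level} of the vertex.
For $e\in\{0,1\}$ there is an edge from $(t-1,y)$ to $(t,y+e)$ whenever both vertices exist.
It is \emph{vertical} if $e=0$ and \emph{diagonal} if $e=1$.
Its \emph{label} is $(t,\,y\bmod q,\,e)$, so there are $d=2qm$ labels.

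Let $\rho$ be a permutation of $\{1,\ldots,m\}$.
For $0\le s\le m$ and $0\le x\le n-s$, the \emph{line} $(x,s)$ is the path from $(0,x)$ to $(m,x+s)$
that enters level $t$ by a diagonal edge exactly when $\rho(t)\le s$.
This is the construction of~\cite{CPS}.
The $t$-th edge of the line has label
\[\bigl(t,\ (x+D_s(t))\bmod q,\ [\rho(t)\le s]\bigr),\qquad\text{where } D_s(t)=|\{i<t:\rho(i)\le s\}|.\]
Let $A$ be the $0/1$ matrix whose rows are the $K=q(m+1)$ lines with $0\le x<q$ and whose columns are the labels.
An entry is $1$ if the label occurs on the line.

\begin{observation}\label{obs:A}
Each row of $A$ has exactly $m$ ones, and $\|A\|^2\le m(m+1)$.
Moreover, $AR=I$ for some integer matrix $R$.
\end{observation}
\begin{proof}
A line has $m$ distinct labels, and a label occurs in at most one row $(x,s)$ for each $s$.
The squared norm is at most the largest row sum times the largest column sum.

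Assign to each $s\ge1$ the $q$ labels $(\rho^{-1}(s),y,1)$, and to $s=0$ the $q$ labels $(\rho^{-1}(1),y,0)$.
The labels assigned to $s$ do not occur on lines $(x,s')$ with $s'<s$, and with the lines $(x,s)$ they form a permutation matrix.
So $A$ has a $K\times K$ minor equal to $\pm1$, which gives $R$.
\end{proof}

\section{Bounding the Determinant of Digital Lines}\label{sec:det}
The goal of this section is to find a permutation $\rho$ for which
\[\Delta=\det\bigl(I+m^{-3/4}A^TA\bigr)\]
satisfies $\ln\Delta=\Omega(qm\log m)$.
We reduce the task to estimating the Gram determinant of certain random step functions.
We then merge blocks of these functions along a binary tree and show that each merge loses little volume.

\subsection{From Lines to Step Functions}
For a complex number $z$ with $z^q=1$, let $A_z$ be the matrix with rows $s\in\{0,\ldots,m\}$ and columns $(t,e)$ given by
\[A_z[s,(t,e)]=\begin{cases}z^{D_s(t)}&\text{if } e=[\rho(t)\le s],\\ 0&\text{otherwise.}\end{cases}\]
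If $\xi(t,y,e)=z^yw(t,e)$, then $(A\xi)(x,s)=z^x(A_zw)(s)$.
So the discrete Fourier transform splits $A$ into the blocks $A_z$, and
\begin{equation}\label{eq:fourier}
\Delta=\prod_{z^q=1}\Delta_z,\qquad\text{where }\Delta_z=\det\bigl(I+m^{-3/4}A_z^*A_z\bigr)\ge1.
\end{equation}
At least $\lfloor q/2\rfloor\ge q/3$ of the roots satisfy $\operatorname{Re}z\le0$.
We fix such a root.

Choose $p_1,\ldots,p_m$ independently and uniformly from $[0,1)$, viewed as a circle, and let $\rho(t)$ be the rank of $p_t$.
With probability one the points are distinct.
Define a unit vector $f_t\in L^2[0,1)$ by
\[f_t(\sigma)=z^{|\{i<t\,:\,p_i\in(p_t,\sigma]\}|},\]
where $(p_t,\sigma]$ is the arc that runs from $p_t$ to $\sigma$ in the positive direction.
Rotating all points by the same angle rotates all functions $f_t$ by this angle.
With $\nu_t(\sigma)=|\{i<t:p_i\le\sigma\}|$ we can write
\begin{equation}\label{eq:f}
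f_t(\sigma)=z^{-\nu_t(p_t)}\cdot z^{\nu_t(\sigma)}\cdot z^{(t-1)[\sigma<p_t]}.
\end{equation}
As $\sigma$ moves around the circle, $f_t$ changes only at $p_1,\ldots,p_t$, and it is multiplied by $z$ at each $p_i$ with $i<t$.
This has the following consequence.

\begin{observation}\label{obs:ratio}
For $t<t'$, the quotient $f_{t'}/f_t$ is constant on each of the arcs into which $p_t,\ldots,p_{t'}$ cut the circle.
It is multiplied by $z$ at every $p_i$ with $t<i<t'$.
\end{observation}

Let $C\ge2$ be an integer constant, to be fixed later, and assume that $m>C$.
Let $\ell$ be the largest power of two with $1+C\ell\le m$, so that $\ell\ge m/(2C)$.
We call the indices $t_j=1+Cj$, for $0\le j\le\ell$, and the functions $f_{t_j}$ \emph{special}.
The special functions are linearly independent, because for $j\ge1$ the function $f_{t_j}$ jumps at $p_{t_j-1}$ and the earlier ones do not.
Let $\Gamma(i,j)\in(0,1]$ be the Gram determinant of $f_{t_i},f_{t_{i+1}},\ldots,f_{t_j}$.

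\begin{lemma}\label{lem:gram}
$\displaystyle\Delta_z\ge\Bigl(\frac{\ell+1}{2m^{3/4}}\Bigr)^{\ell+1}\Gamma(0,\ell)$.
\end{lemma}
\begin{proof}
Let $I_s$ be the set of those $\sigma$ for which exactly $s$ points satisfy $p_i\le\sigma$.
For $\sigma\in I_s$ we have $\nu_t(\sigma)=D_s(t)$, and $p_t\le\sigma$ holds if and only if $\rho(t)\le s$.
By~\eqref{eq:f}, the value of $f_t$ on $I_s$ is
\[z^{-\nu_t(p_t)}\bigl(A_z[s,(t,1)]+z^{t-1}A_z[s,(t,0)]\bigr).\]
Hence the $(m+1)\times(\ell+1)$ matrix $F$ of values of the special functions equals $A_zU$ for a matrix $U$ with $U^*U=2I$.
Fact~\ref{fct:inter} gives
\[\Delta_z\ge\det\bigl(I+\tfrac12m^{-3/4}F^*F\bigr)\ge(2m^{3/4})^{-(\ell+1)}\det(F^*F).\]
By the Cauchy--Binet formula, $\Gamma(0,\ell)=\sum_S|\det F_S|^2\prod_{s\in S}|I_s|$, where $S$ ranges over sets of $\ell+1$ rows.
The lengths $|I_s|$ sum to $1$, so each product is at most $(\ell+1)^{-(\ell+1)}$.
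Therefore $\det(F^*F)\ge(\ell+1)^{\ell+1}\Gamma(0,\ell)$.
\end{proof}

The next lemma shows that a gap between two sets of indices makes the corresponding spaces nearly orthogonal on average.

\begin{lemma}\label{lem:gap}
Let $a,b$ be indices with $g=b-a-1\ge1$.
Fix $d_1$ special indices that are at most $a$ and $d_2$ special indices that are at least $b$.
Let $W_1$ and $W_2$ be the spans of the corresponding functions.
Then $\E\tr(\Pi_{W_1}\Pi_{W_2})\le4d_1d_2/g$.
\end{lemma}
\begin{proof}
Let $\kappa_i(\sigma,\tau)=\sum_\phi\phi(\sigma)\overline{\phi(\tau)}$, where $\phi$ ranges over an orthonormal basis of $W_i$.
Then
\[\tr(\Pi_{W_1}\Pi_{W_2})=\iint\kappa_1(\sigma,\tau)\kappa_2(\tau,\sigma)\,d\sigma\,d\tau.\]
By rotational symmetry, $\E\kappa_i(\sigma,\sigma)$ does not depend on $\sigma$.
Its integral is $d_i$, so it equals $d_i$.
Since $2|\kappa_i(\sigma,\tau)|\le\kappa_i(\sigma,\sigma)+\kappa_i(\tau,\tau)$, we get $\E|\kappa_i(\sigma,\tau)|\le d_i$.

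Put $\Phi(\sigma)=z^{|\{i\le a\,:\,p_i\le\sigma\}|}$ and $\Psi(\sigma)=z^{|\{a<i<b\,:\,p_i\le\sigma\}|}$.
By~\eqref{eq:f}, $W_2=\Phi\Psi\widetilde W$ for a space $\widetilde W$ that depends only on $p_b,\ldots,p_m$.
Let $\widetilde\kappa$ be the kernel of $\widetilde W$, defined as above. Then $|\widetilde\kappa|=|\kappa_2|$ and
\[\kappa_1(\sigma,\tau)\kappa_2(\tau,\sigma)
=\Bigl(\kappa_1(\sigma,\tau)\Phi(\tau)\overline{\Phi(\sigma)}\Bigr)\cdot\Bigl(\Psi(\tau)\overline{\Psi(\sigma)}\Bigr)\cdot\widetilde\kappa(\tau,\sigma).\]
The three factors depend on disjoint sets of points, so they are independent.
Let $\alpha=|\tau-\sigma|$. As $\operatorname{Re}z\le0$, the expectation of the middle factor has absolute value
\[|1-\alpha+\alpha z|^g\le\bigl(1-2\alpha(1-\alpha)\bigr)^{g/2}\le e^{-g\alpha(1-\alpha)}.\]
The product $\alpha(1-\alpha)$ depends only on $(\tau-\sigma)\bmod1$. Thus the expected trace is at most
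\[d_1d_2\int_0^1e^{-g\alpha(1-\alpha)}\,d\alpha\le2d_1d_2\int_0^{\infty}e^{-g\alpha/2}\,d\alpha=\frac{4d_1d_2}{g}.\qedhere\]
\end{proof}

\subsection{Merging Two Blocks}
Fix $h\ge1$ and $j$ with $h\le j\le\ell-h$, and put $b=t_j$.
Let $W_L$ be spanned by the special functions $f_{t_{j-h}},\ldots,f_{t_j}$, and $W_R$ by $f_{t_j},\ldots,f_{t_{j+h}}$.
Both spaces contain $f_b$.
Let $W_L'$ and $W_R'$ be the orthogonal complements of $f_b$ in them.
Each has dimension $h$.

Let $\mu_1,\ldots,\mu_h\in(0,1]$ be the eigenvalues of the quadratic form $f\mapsto\dist(f,W_R')^2$ on $W_L'$.
We orthogonalize the special functions starting with the unit vector $f_b$, continuing with the right block and ending with the left block. This shows that
\begin{equation}\label{eq:merge}
\Gamma(j-h,j+h)=\Gamma(j-h,j)\,\Gamma(j,j+h)\prod_{i=1}^h\mu_i.
\end{equation}
We first prove that most $\mu_i$ are close to $1$, and then that few of them are very small.

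\begin{lemma}\label{lem:most}
$\E\sum_i(1-\mu_i)\le17h/\sqrt C$.
\end{lemma}
\begin{proof}
We have $\sum_i(1-\mu_i)=\tr(\Pi_{W_L'}\Pi_{W_R'})=\tr(\Pi_{W_L}\Pi_{W_R})-1$.
Let $h'=\lfloor h/\sqrt C\rfloor<h$, and let $W_1$ be spanned by $f_{t_{j-h}},\ldots,f_{t_{j-h'-1}}$.
This space has codimension $h'+1$ in $W_L$, so
\[\sum_i(1-\mu_i)\le h'+\tr(\Pi_{W_1}\Pi_{W_R}).\]
Lemma~\ref{lem:gap} applies with $d_1\le h$, $d_2\le2h$ and $g=C(h'+1)-1\ge h\sqrt C/2$.
It bounds the expectation of the last trace by $16h/\sqrt C$.
\end{proof}

\begin{lemma}\label{lem:few}
For every real $u\ge1$, the expected number of indices $i$ with $\mu_i<1/(4u^3)$ is at most $6Ch/u$.
\end{lemma}
\begin{proof}
Divide all functions by $f_b$, which is a unitary map, and rotate the circle so that $p_b=0$.
Let $M=Ch$, $\cA=\{p_{b-M},\ldots,p_{b-1}\}$ and $\cB=\{p_{b+1},\ldots,p_{b+M}\}$.
These $2M$ points are still independent and uniform.
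By Observation~\ref{obs:ratio}, the elements of $W_L'$ are now step functions on $[0,1)$ with mean zero and jumps only in $\cA$.
The elements of $W_R'$ have jumps only in $\cB$.

Call a point of $\cA$ \emph{crowded} if another point of $\cA\cup\cB\cup\{0\}$ is at circular distance less than $1/(uM)$ from it.
This happens with probability at most $4/u$.
Cut $[0,1)$ at the multiples of $u/M$ and at every $\lceil u\rceil$-th point of $\cA$ from the left.
This makes at most $2M/u$ cuts.
Each resulting interval has length at most $u/M$ and has at most $u$ points of $\cA$ in its interior.

Let $V$ consist of those $f\in W_L'$ that have mean zero on every interval and no jump at any crowded point.
The mean over $[0,1)$ is already zero, so the expected codimension of $V$ in $W_L'$ is at most $2M/u+4M/u$.

Take $f\in V$ and let $J_p$ be its jump at $p\in\cA$.
On each interval, $|f|$ is bounded by the sum of $|J_p|$ over the interior points.
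By the Cauchy--Schwarz inequality,
\[\|f\|^2\le\frac{u^2}{M}\sum_p|J_p|^2.\]
The neighborhoods of radius $1/(2uM)$ of the points of $\cA$ that are not crowded are disjoint.
On the neighborhood of such a point $p$, any $f'\in W_R'$ is constant, while the values of $f$ on the two halves differ by $J_p$.
Hence
\[\|f-f'\|^2\ge\frac1{4uM}\sum_p|J_p|^2\ge\frac{\|f\|^2}{4u^3}.\]
By the min-max principle, the number of eigenvalues below $1/(4u^3)$ is at most the codimension of $V$.
\end{proof}

\begin{lemma}\label{lem:loss}
If $C$ is a sufficiently large absolute constant, then $\E\sum_i\ln(1/\mu_i)\le h/8$.
\end{lemma}
\begin{proof}
Let $\delta=1/(4C^6)$. For every $\mu\in(0,1]$,
\[\ln(1/\mu)\le2(1-\mu)\ln(1/\delta)+\max\{0,\ln(\delta/\mu)\}.\]
For $\mu\ge\delta$ this follows from convexity of $\ln(1/\mu)$, and for $\mu<\delta$ from $2(1-\mu)\ge1$.
By Lemma~\ref{lem:few} with $u=(4y)^{-1/3}$,
\[\E\sum_i\max\{0,\ln(\delta/\mu_i)\}=\int_0^\delta\E|\{i:\mu_i<y\}|\,\frac{dy}y\le\int_0^\delta6Ch(4y)^{1/3}\,\frac{dy}y=\frac{18h}C.\]
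With Lemma~\ref{lem:most}, the total is at most $h\bigl(34\ln(4C^6)/\sqrt C+18/C\bigr)$.
The factor after $h$ tends to zero as $C$ grows.
\end{proof}

\subsection{Summing over All Merges}
We fix $C$ as in Lemma~\ref{lem:loss}. It remains to treat the smallest blocks and add up the losses.

\begin{theorem}\label{thm:det}
There are constants $c_0>0$ and $m_0$ such that, for all $m\ge m_0$ and $q\ge2$, some permutation $\rho$ satisfies $\ln\Delta\ge c_0\,qm\ln m$.
\end{theorem}
\begin{proof}
The value $\Gamma(j,j+1)$ is the squared distance of $f_{t_{j+1}}/f_{t_j}$ from the constant functions.
By Observation~\ref{obs:ratio}, this quotient has a jump of absolute value $|1-z|\ge\sqrt2$ at the point $p_{t_j+1}$.
Let $\gamma$ be the circular distance from this point to the nearest of the other $C$ points $p_i$ with $t_j\le i\le t_{j+1}$.
Then $\Gamma(j,j+1)\ge\gamma$.
Since $\Pr[\gamma<y]\le2Cy$, we obtain $\E\ln\Gamma(j,j+1)\ge-1-\ln(2C)$.

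For each $h=1,2,4,\ldots,\ell/2$ we apply~\eqref{eq:merge} to $\ell/(2h)$ pairs of blocks.
By Lemma~\ref{lem:loss},
\[\E\ln\Gamma(0,\ell)\ge-\Oh(\ell)-\frac{\ell}{16}\log_2\ell\ge-\Oh(\ell)-\frac\ell8\ln m.\]
As $\ell\ge m/(2C)$, Lemma~\ref{lem:gram} gives, for large $m$,
\[\E\ln\Delta_z\ge\frac\ell4\ln m-\frac\ell8\ln m-\Oh(\ell)\ge\frac{m\ln m}{32C}.\]
This holds uniformly for all roots $z$ with $\operatorname{Re}z\le0$.
By~\eqref{eq:fourier}, $\E\ln\Delta\ge qm\ln m/(96C)$, and some permutation attains at least the expectation.
\end{proof}

From now on $m$ is large and $\rho$ is the permutation given by Theorem~\ref{thm:det}.

\section{Lower Bounds for Dense Distance Graphs and Distance Oracles}\label{sec:ddg}
A graph with few terminals has too few distances to reveal all coordinates of $A\xi$.
We therefore show that even the following decision problem is hard, and then encode it in $m+1$ distances.

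\problem{Nonnegative Line Sums}{A vector $\xi\in[-1,1]^d$}{Whether all coordinates of $A\xi$ are nonnegative}

\subsection{Hardness of Nonnegative Line Sums}
For a set $S$ of rows, let $A_S$ be the corresponding submatrix of $A$.

\begin{lemma}\label{lem:S}
There is a set $S$ of at least two rows with the following property.
Any $|S|/4$ or more linearly independent integer vectors in the row space of $A_S$ have Gram determinant at least $2^{-K}\Delta$.
\end{lemma}
\begin{proof}
Expansion into principal minors gives
\[\Delta=\det(I+m^{-3/4}AA^T)=\sum_Sm^{-3|S|/4}\det(A_SA_S^T).\]
Choose a set $S$ whose term is at least $2^{-K}\Delta$.
The rows have squared norm $m$, so this term is at most $m^{|S|/4}$.
By Theorem~\ref{thm:det}, $|S|\ge2$ for large $m$.

Consider vectors as in the statement, with Gram determinant $\Gamma$.
Extend them to a basis of the row space by at most $3|S|/4$ rows of $A_S$.
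The basis has Gram determinant at most $m^{3|S|/4}\Gamma$.
Write the basis as the rows of $BA_S$, where $B$ is square and nonsingular.
The matrix $BA_S$ is integral, and $A_S$ has an integer right inverse by Observation~\ref{obs:A}. Hence $B$ is integral.
It follows that
\[m^{3|S|/4}\,\Gamma\ge(\det B)^2\det(A_SA_S^T)\ge\det(A_SA_S^T)\ge m^{3|S|/4}\,2^{-K}\Delta.\qedhere\]
\end{proof}

The hard inputs are tiny perturbations of a point at which all sums indexed by $S$ vanish.
Perturbing a degenerate input is a familiar device in decision tree bounds; see, e.g.,~\cite{Erickson}.

\begin{lemma}\label{lem:decision}
Every randomized algorithm for \textsc{Nonnegative Line Sums} performs $\Omega(qm\log m)$ additions, regardless of its number of comparisons.
\end{lemma}
\begin{proof}
A constant number of repetitions reduces the error probability below $e^{-8}$.
Suppose that the resulting algorithm performs at most $P$ additions, where $5^{P+K}<2^{-K}\Delta$.
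We derive a contradiction. By Theorem~\ref{thm:det} and $K=\Oh(qm)$, this proves the lemma.

\emph{The inputs.}
Take $S$ from Lemma~\ref{lem:S}.
A comparison tests the sign of $\langle c,\xi\rangle+b$, where $b\in\Z$ and $c$ belongs to the finite set of integer vectors with $\|c\|_1\le2^{P+1}$.
Call $c$ and the comparison \emph{essential} if $c$ lies in the row space of $A_S$.

Consider the vectors $\xi\in\ker A_S$ with $\|\xi\|_\infty<1$ and $(A\xi)_i>0$ for all rows $i\notin S$.
They form a relatively open subset of $\ker A_S$, which is nonempty because $A$ is surjective.
An inessential $c$ is a nonzero functional on $\ker A_S$.
So we can choose $\xi_0$ in this set such that $\langle c,\xi_0\rangle\notin\Z$ for every inessential $c$.

Form $w=\lfloor|S|/2\rfloor\ge|S|/3$ disjoint pairs of rows of $S$.
For $\omega\in\R^w$, let $v(\omega)\in\R^K$ have the entries $\omega_i$ and $1-\omega_i$ in the rows of the $i$-th pair, and zeros elsewhere.
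Put $\delta=4/w$, draw $\omega$ uniformly from the cube $O=[-\delta,1+\delta]^w$, and use the input
\[\xi=\xi_0+\epsilon Rv(\omega),\]
where $R$ comes from Observation~\ref{obs:A}.
We take $\epsilon>0$ so small that $\xi\in[-1,1]^d$ and that no inessential comparison has an outcome depending on $\omega\in O$.
Since $A\xi=A\xi_0+\epsilon v(\omega)$, the answer is positive exactly if $\omega$ lies in $O'=[0,1]^w$.
This has probability $(1+2\delta)^{-w}\ge e^{-8}$.

\emph{The error.}
Fix one tree of the algorithm and a leaf that is reached by some $\omega\in O$.
The essential vectors tested on the way to this leaf span a space of dimension less than $|S|/4$.
Otherwise a basis chosen among them could be computed by at most $K$ further subtractions,
and Lemmas~\ref{lem:morg} and~\ref{lem:S} would give $5^{P+K}\ge2^{-K}\Delta$.

Consequently, there is a subspace $V\subseteq\R^w$ of dimension at least $w-|S|/4\ge w/4$
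such that translating $\omega$ along $V$ changes none of the values tested by these essential comparisons.
The points that reach the leaf thus form a union of slices $O\cap(\omega+V)$.

Suppose that such a slice contains a point $\omega_0\in O'$.
The dilation $\omega\mapsto\omega+\delta(\omega-\omega_0)$ maps $O'\cap(\omega_0+V)$ into $O\cap(\omega_0+V)$.
It multiplies volumes within the slice by $(1+\delta)^{\dim V}\ge1+\delta w/4=2$.
So at most half of each slice lies in $O'$.

By Fubini's theorem, the negative inputs reaching the leaf are at least as likely as the positive inputs reaching it.
Whatever the leaf answers, its contribution to the error is at least the probability of its positive inputs.
Summing over the leaves, every tree errs with probability at least $e^{-8}$, a contradiction.
\end{proof}

\subsection{Encoding Line Sums in Few Distances}\label{subsec:enc}
For $\xi\in[-m,m]^d$, give each edge of $G$ with label $(t,y,e)$ the weight
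\begin{equation}\label{eq:weights}
4m^2\rho(t)\,e+\xi(t,y,e).
\end{equation}
We extend $G$ to a plane graph $G^+$ by attaching a rectangular grid above it and another one below it.
(Each is a simple case of realizing a Monge matrix by a planar graph; compare~\cite{CO}.)
The vertices of $G^+$ are the pairs $(t,y)$ with $-m\le t\le2m$ and $0\le y\le n$.
We add all missing vertical edges from $(t-1,y)$ to $(t,y)$, with weight $0$.
For each $s\in\{0,\ldots,m\}$ and both levels $t\in\{s-m,\,2m-s\}$, we add the \emph{horizontal} edges from $(t,y)$ to $(t,y+1)$, with weight $2m^2(2s+1)$.
The terminals are
\[u_s=(s-m,\,0)\qquad\text{and}\qquad v_s=(2m-s,\,n)\qquad\text{for }0\le s\le m.\]
They all lie on the outer face.

\begin{lemma}\label{lem:lens}
For every $s$ there is an integer $\theta_s$, independent of $\xi$, such that
\[\dist(u_s,v_s)=\theta_s+\min_{0\le x<q}(A\xi)(x,s).\]
\end{lemma}
\begin{proof}
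A path from $u_s$ to $v_s$ crosses $G$ from a vertex $(0,x)$ to $(m,x+|E|)$, where $E$ is the set of levels that it enters diagonally.
It also uses $n-|E|$ horizontal edges, each of weight at least $2m^2(2s+1)$.
For every choice of the crossing, this weight is attained by moving horizontally only on the levels of $u_s$ and $v_s$.
The resulting length is
\[2m^2(2s+1)n+2m^2\sum_{t\in E}\bigl(2\rho(t)-2s-1\bigr)+\zeta,\]
where $\zeta\in[-m^2,m^2]$ is the sum of $\xi$ over the labels of the crossing.
The middle term is smallest for $E=\{t:\rho(t)\le s\}$, and every other set increases it by at least $2m^2$.
So the minimum is attained on a line $(x,s)$, for which $\zeta=(A\xi)(x\bmod q,s)$.
All residues of $x$ occur, since $n-s\ge q-1$.
\end{proof}

A uniform shift removes negative weights and edge directions.

\begin{observation}\label{obs:undir}
Let $H$ be an integer that exceeds the total absolute weight of $G$ (or of $G^+$) for all $\xi\in[-m,m]^d$.
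Add $H$ to every edge between two different levels.
Then all weights are positive, and each finite distance grows by a known multiple of $H$.
These distances do not change if edge directions are ignored.
\end{observation}
\begin{proof}
All directed paths between two given vertices change level equally often.
An undirected simple path that ever returns to a smaller level does so at least twice more, so it is not shortest.
If a path only moves against the direction of some horizontal edges, the same endpoints are joined by a directed path
with no larger horizontal cost whenever the crossing of $G$ can be kept.
This is the case for all pairs that we use: in $G$ there are no horizontal edges, and in $G^+$ the terminals $u_s$ and $v_s$ lie in the first and the last column.
The last claim of the observation refers to these pairs.
\end{proof}

\begin{theorem}\label{thm:ddg}
There is a constant $k_0$ such that, for all $k\ge k_0$ and $N\ge k^2$,
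every randomized comparison-addition algorithm for \textsc{Dense Distance Graph} performs $\Omega(N\log k)$ additions.
This holds for directed and for undirected graphs.
It holds even if the task is only to decide whether at most $k/2$ specified distances all reach given thresholds.
\end{theorem}
\begin{proof}
Let $m=\lfloor k/2\rfloor-1$ and $n+1=\lfloor N/(3m+1)\rfloor$.
Then $G^+$ has at most $N$ vertices and at most $k$ terminals.
From $N\ge k^2$ we get $n+1\ge4m/3$.
Hence $q=n+1-m\ge(n+1)/4$ and $qm=\Omega(N)$.

Given $\xi\in[-1,1]^d$, we compute the weights of $G^+$, shifted as in Observation~\ref{obs:undir}, with $\Oh(N)$ additions.
By Lemma~\ref{lem:lens}, $A\xi\ge0$ holds exactly if each of the $m+1$ distances $\dist(u_s,v_s)$ reaches a known integer threshold.
Lemma~\ref{lem:decision} now gives the bound $\Omega(N\log k)-\Oh(N)$, which is $\Omega(N\log k)$ for $k\ge k_0$.
\end{proof}

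\subsection{Preprocessing Time of Distance Oracles}
An \emph{exact distance oracle} preprocesses a weighted graph and then reports the distances between queried pairs of vertices.
We allow each answer to be wrong with probability at most $1/N$.

\begin{theorem}\label{thm:oracle}
There is a constant $k_1$ with the following property.
In the comparison-addition model, an exact distance oracle for planar graphs with at most $N$ vertices and query time $Q$, where $1\le Q\le N/k_1$,
has preprocessing time $\Omega(N\log(N/Q))$.
This holds even if both queried vertices lie on the outer face.
\end{theorem}
\begin{proof}
Let $P$ be the preprocessing time and let $k=\lfloor\sqrt{N/Q}\rfloor$.
The decision problem of Theorem~\ref{thm:ddg} is solved by preprocessing and at most $k$ queries, with error probability at most $k/N\le1/3$.
So $P+kQ=\Omega(N\log k)$.
As $kQ\le N$, the claim follows if $k_1$ is large enough.
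\end{proof}

For queries on the outer face and $\log N\le Q\le N^{1-\epsilon}$, Klein's data structure~\cite{Klein} shows that this bound is tight.

\section{Lower Bounds for Integer Weights and Edit Distance}\label{sec:int}
The inputs of Lemma~\ref{lem:decision} need high precision.
When all line sums appear in the output, small integers suffice.

\begin{lemma}\label{lem:int}
Let $B$ be a $K'\times d'$ matrix with $\|B\|^2\le m(m+1)$.
Suppose that a randomized algorithm computes $B\xi$ for $\xi\in\{0,\ldots,m-1\}^{d'}$ with at most $T$ operations.
Then $\ln\det(I+B^TB)=\Oh(T+K')$.
\end{lemma}
\begin{proof}
Some tree of the algorithm is correct on two thirds of the inputs.
It has at most $3^T$ leaves, so some leaf is reached by at least $m^{d'}/3^{T+1}$ inputs on which it is correct.
Let $h$ be the codimension of their affine hull.
A point of the hull is determined by some $d'-h$ of its coordinates, so the hull contains at most $m^{d'-h}$ inputs.
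Thus $h\ln m\le(T+1)\ln3$.

Let the rows of $B'$ be the linear parts of the outputs at this leaf.
Counting each output as one more addition, Lemma~\ref{lem:morg} gives $\det(I+B'^TB')\le5^{T+K'}$.
The maps $B$ and $B'$ agree on a linear subspace of codimension $h$.
The eigenvalues of $I+B^TB$ lie in $[1,m^3]$.
Two applications of Fact~\ref{fct:inter} yield
\[\det(I+B^TB)\le m^{3h}\det(I+B'^TB')\le27^{T+1}\,5^{T+K'}.\qedhere\]
\end{proof}

Consider $G$ with the weights~\eqref{eq:weights}.
Every path from $(0,x)$ to $(m,x+s)$ has $s$ diagonal edges.
The line $(x,s)$ is the only such path that minimizes the sum of their ranks $\rho(t)$, and the entries of $\xi$ cannot make up a difference of $4m^2$.
Hence, for $0\le x<q$,
\begin{equation}\label{eq:dist}
\dist\bigl((0,x),(m,x+s)\bigr)=2m^2s(s+1)+(A\xi)(x,s).
\end{equation}

\begin{theorem}\label{thm:rdiv}
For all sufficiently large $r$ and $N\ge3r$, there is a plane graph with at most $N$ vertices and an $r$-division of it
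such that computing the dense distance graphs of all pieces requires $\Omega(N\log r)$ operations.
This holds for randomized algorithms, for directed and for undirected graphs, and for positive integer weights bounded by $r^{\Oh(1)}$.
\end{theorem}
\begin{proof}
Take the largest $m$ with $(m+1)(2m+1)\le r$, and let $n=2m$, so that $q=m+1$.
Stack $\lfloor N/r\rfloor$ copies of $G$, identifying the last level of each copy with the first level of the next.
The copies form an $r$-division.
In all but two of them, both the first and the last level consist of boundary vertices.

Give each of these inner copies its own vector $\xi\in\{0,\ldots,m-1\}^d$, with weights as in~\eqref{eq:weights} and Observation~\ref{obs:undir}.
The weights are $\Oh(m^5)$.
By~\eqref{eq:dist}, an algorithm for the dense distance graphs computes, with $\Oh(N)$ extra additions,
the map given by a block diagonal matrix $B$ with $\Omega(N/r)$ blocks $A$.
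Theorem~\ref{thm:det} gives $\ln\det(I+B^TB)=\Omega(N/r)\cdot\ln\Delta=\Omega(N\log r)$, and Lemma~\ref{lem:int} completes the proof.
\end{proof}

In an alignment grid, the cost of deleting a letter cannot depend on the position in the other string.
We therefore use a potential function to move all the weight to the substitutions.

\begin{theorem}\label{thm:ed}
For all sufficiently large $m$ and $n\ge2m$, every randomized comparison-addition algorithm for \textsc{All-Factors Edit Distance} performs $\Omega(mn\log m)$ operations.
This holds over an alphabet of size $m+n$, even if the edit costs are integers of size $\Oh(m^5)$ that form a metric.
\end{theorem}
\begin{proof}
Let $q=n-m+1\ge n/2$, and give $G$ the weights~\eqref{eq:weights} for $\xi\in\{0,\ldots,m-1\}^d$.
They lie in $[0,W]$, where $W=5m^3$.
Let $\pi(t,y)$ be the length of the vertical path from $(0,y)$ to $(t,y)$.
For the diagonal edge from $(t-1,y)$ to $(t,y+1)$, of weight $\beta(t,y)$, put
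\[\beta'(t,y)=\beta(t,y)+\pi(t-1,y)-\pi(t,y+1).\]
Then $|\beta'(t,y)|\le mW$.
By telescoping, the length of a path from level $0$ to $(m,y)$ is $\pi(m,y)$ plus the sum of $\beta'$ over its diagonal edges.

Let all letters of $X$ and $Y$ be distinct, and let $U=3m^2W$.
A substitution between $X[t-1]$ and $Y[y]$, in either direction, costs $U+\beta'(t,y)$.
Every other edit operation costs $U$.
The costs are symmetric and lie in $[2U/3,4U/3]$, so they form a metric.
Those that depend on $\xi$ are computed with $\Oh(mn)$ additions.

Let $0\le x<q$ and $0\le s\le m$.
An alignment of $X$ with $Y[x,x+s)$ that has no insertions consists of exactly $m$ edit operations and costs at most $mU+m^2W$.
Every other alignment has at least $m+1$ edit operations and costs at least $(m+1)U-m^2W$, which is more.
The alignments without insertions correspond to the paths from $(0,x)$ to $(m,x+s)$ in $G$.
Therefore
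\[\dist\bigl((0,x),(m,x+s)\bigr)=\ed(X,Y[x,x+s))-mU+\pi(m,x+s).\]
By~\eqref{eq:dist}, the edit distances give $A\xi$ after $\Oh(mn)$ further additions.
Since $\det(I+A^TA)\ge\Delta$, the bound follows from Lemma~\ref{lem:int} and Theorem~\ref{thm:det}.
\end{proof}

\section{Conclusions}
In the comparison-addition model, dense distance graphs take $\Theta(N\log k)$ operations, and all-factors weighted edit distance takes $\Theta(mn\log m)$ operations.
We have not tried to optimize the constants.
The proofs rely on the fact that one addition changes a determinant by a bounded factor.
They do not apply to models with multiplication or to the word RAM, and the bound for edit distance needs a large alphabet.

Theorem~\ref{thm:rdiv} shows that building the dense distance graphs of a given $r$-division with polylogarithmic $r$ can take $\Omega(N\log\log N)$ operations.
So the minimum cut algorithm of~\cite{INSW} cannot be made linear in this model by a faster general routine for that step.
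This is not a lower bound for minimum $st$-cut itself.
That problem leads to pairs of terminals that do not interleave along the face, whereas our pairs $(u_s,v_s)$ all do.
Whether the non-interleaving case can be solved in linear time remains open.

\end{document}
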